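\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\qedbox}{{\hfill $\Box$ \medskip}}

\title{A short proof for the biased odd cycle game on dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Glebov, Krivelevich, Liu, Palmer, Valla and Vizer proved that
Maker wins the $(1:b)$ odd cycle game on every large $n$-vertex graph
$G$ with $\delta(G)\ge\delta n$ and $\chi(G)>32/\delta$, provided that
$b\le \delta^2n/(6400(\log_2 n)^2)$. We give a short proof from first
principles, in which Maker claims one edge and then greedily grows a
tree from each of its ends. The proof works for every $n$, and needs
only $\chi(G)\ge 2/\delta$ and $b\le\delta^2n/32$. It also yields a
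short proof of their theorem on the game played on vertices.

\bigskip\noindent\textbf{Keywords: Maker-Breaker games, odd cycle game,
cut-dense graphs}
\end{abstract}

\section{Introduction}

A $(1:b)$ \emph{Maker-Breaker} game is specified by a finite set,
called the \emph{board}, and a family of \emph{winning sets}. In each
round Maker claims one free element of the board, and then Breaker
claims $b$ free elements (or all of them, if fewer remain). Maker's aim
is to own a whole winning set, and Breaker's aim is to prevent this. In
the game $\mathcal{NC}_k(G)$ the board is $E(G)$, and Maker wins if his
edges form a graph with no proper $k$-coloring. Thus
$\mathcal{NC}_2(G)$ is the \emph{odd cycle game}. In its vertex version
the board is $V(G)$, and Maker wins if his vertices span an odd cycle
of $G$.

Much of the interest in these games comes from a problem of Duffus,
{\L}uczak and R\"odl~\cite{DLR}, whose edge form is as follows.

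\begin{question}\label{q:DLR}
Fix $k$ and $b$. Does Maker win the $(1:b)$ game $\mathcal{NC}_k(G)$
whenever $\chi(G)$ exceeds a suitable constant depending only on $k$
and $b$?
\end{question}

Alon, Hefetz and Krivelevich~\cite{AHK} showed that a chromatic number
logarithmic in $|V(G)|$ is enough. On the complete graph $K_n$, the odd
cycle game was studied by Bednarska and Pikhurko~\cite{BP1,BP2} and by
Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o~\cite{CMPSS}, and there
Maker withstands a bias linear in $n$. For general dense graphs,
Ferber, Glebov, Krivelevich, Liu, Palmer, Valla and Vizer~\cite{FGK}
settled the case $k=2$ of Question~\ref{q:DLR} in a strong form.

\begin{theorem}[\cite{FGK}]\label{thm:old}
Let $0<\delta<1$ and let $n$ be large enough in terms of $\delta$. If
an $n$-vertex graph $G$ has $\delta(G)\ge\delta n$ and
$\chi(G)>32/\delta$, then Maker wins the $(1:b)$ game
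$\mathcal{NC}_2(G)$ for all
$b\le\frac{\delta^2n}{6400(\log_2n)^2}$.
\end{theorem}

Their proof, the only one we know of, finds a highly connected
bipartite subgraph $H$ and an edge $uv$ of $G$ inside one of its sides.
Maker claims $uv$ and then a spanning tree of $H$. The subgraph comes
from a partition lemma of Bohman, Frieze, Krivelevich and
Martin~\cite{BFKM}, which rests on Mader's theorem. The spanning tree
comes from a theorem of~\cite{AHK} on the biased connectivity game.

We keep their plan of joining $u$ to $v$ inside a bipartite graph, but
need none of these tools. A single extremal partition gives a graph $H$
with large edge expansion, and in such a graph Maker can join two given
vertices greedily. The resulting statement is also stronger.

\begin{theorem}\label{thm:edge}
Let $0<p<\delta<1$. Suppose that:
\begin{enumerate}[$(i)$]
\item $G$ is an $n$-vertex graph with $\delta(G)\ge\delta n$, and
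\item $\chi(G)\ge 1/(\delta-p)$.
\end{enumerate}
Then Maker wins the $(1:b)$ game $\mathcal{NC}_2(G)$ for all
$b\le p(\delta-p)n/8$.
\end{theorem}

For $p=\delta/2$ the conditions read $\chi(G)\ge2/\delta$ and
$b\le\delta^2n/32$, so Theorem~\ref{thm:old} follows. For
\begin{equation}\label{eq:p}
p=\delta-\frac{1}{\lfloor 1/\delta\rfloor+1}
\end{equation}
we see that $\chi(G)>1/\delta$ already lets Maker win against a linear
bias. This cannot be relaxed to $\chi(G)\ge1/\delta$, as an example at
the end of Section~\ref{sec:edge} shows. The linear order of the bias
is optimal too, since for $b\ge n/2$ Breaker can prevent every cycle in
$K_n$~\cite{BP1}.

The same partition gives a short, deterministic proof of the vertex
theorem of~\cite{FGK}. (We do not consider the remaining result of that
paper, on highly edge-connected graphs.)

\begin{theorem}[\cite{FGK}]\label{thm:vertex}
Let $0<\delta<1$, let $b$ be a positive integer, and let $n$ be large
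enough in terms of $\delta$ and $b$. Suppose that:
\begin{enumerate}[$(i)$]
\item $G$ is an $n$-vertex graph with $\delta(G)\ge\delta n$, and
\item $\chi(G)>2(b+1)/\delta$.
\end{enumerate}
Then in the $(1:b)$ game on $V(G)$, Maker can claim the vertices of an
odd cycle whose length is bounded in terms of $\delta$ alone.
\end{theorem}

\subsection{Notation}

For disjoint sets $X,Y\subseteq V(G)$, we write $E_G(X,Y)$ for the set
of edges joining $X$ to $Y$, and $e_G(X,Y)$ for its size. We write
$N_G(x)$ for the neighborhood of $x$, and $d_G(x,Y)=|N_G(x)\cap Y|$. A
\emph{maximum cut} of $G$ is a partition $V(G)=A\cup B$ maximizing
$e_G(A,B)$. A graph $G$ is \emph{$p$-cut-dense} if
$e_G(X,Y)\ge p|X||Y|$ for every partition $V(G)=X\cup Y$.

\bigskip
Section~\ref{sec:prelim} contains the graph-theoretic lemmas. Maker's
strategies for Theorems~\ref{thm:edge} and~\ref{thm:vertex} are given
in Sections~\ref{sec:edge} and~\ref{sec:vertex}. Earlier work is cited
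for credit only, and no proof below depends on it.

\section{Preliminaries}\label{sec:prelim}

The following lemma supplies the subgraph on which Maker plays in
Theorem~\ref{thm:edge}.

\begin{lemma}\label{lem:key}
Let $0<p<\delta<1$, and let $G$ be an $n$-vertex graph with
$\delta(G)\ge\delta n$ and $\chi(G)\ge1/(\delta-p)$. Then there are
disjoint sets $A,B\subseteq V(G)$ such that $A$ spans an edge of $G$,
and the bipartite graph $H=(A\cup B,E_G(A,B))$ is $(p/2)$-cut-dense and
has more than $(\delta-p)n$ vertices.
\end{lemma}

We deduce it from two observations. The first is a partition into
cut-dense parts. Conlon, Fox and Sudakov~\cite{CFS} obtained a similar
partition by repeated splitting. Here we instead optimize the objective
of the \emph{constant Potts model} from network clustering~\cite{TVN}.
The splitting and merging inequalities below are known in that setting;
see~\cite{TWE,VGW}.

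\begin{lemma}\label{lem:partition}
Let $0<p<\delta<1$, and let $G$ be an $n$-vertex graph with
$\delta(G)\ge\delta n$. Then $V(G)$ has a partition
$V_1\cup\dots\cup V_t$ such that every $G[V_i]$ is $p$-cut-dense and
has average degree greater than $(\delta-p)n$.
\end{lemma}

\textbf{Proof.} Put $w(X,Y)=e_G(X,Y)-p|X||Y|$. Among all partitions of
$V(G)$ into any number of nonempty parts, choose one minimizing
$\sum_{i<j}w(V_i,V_j)$.

Splitting a part into $X$ and $Y$ adds $w(X,Y)$ to this sum. Hence
$w(X,Y)\ge0$, which says that the part is $p$-cut-dense.

Merging $V_i$ with $V_j$ subtracts $w(V_i,V_j)$ from the sum. Hence
$e_G(V_i,V_j)\le p|V_i||V_j|$. Summing over $j\ne i$, we find that
fewer than $pn|V_i|$ edges leave $V_i$. So the degrees in $G[V_i]$ add
up to more than $(\delta-p)n|V_i|$. \qedbox

The second observation is due to Thomassen (see~\cite{DF}).

\begin{lemma}\label{lem:cut}
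If $F$ is $p$-cut-dense and $V(F)=A\cup B$ is a maximum cut, then
$H=(A\cup B,E_F(A,B))$ is $(p/2)$-cut-dense.
\end{lemma}

\textbf{Proof.} Given a partition $V(F)=X\cup Y$, move each vertex of
$X$ to the opposite side of the cut $(A,B)$. The cut loses
$e_H(X,Y)$ edges and gains $e_F(X,Y)-e_H(X,Y)$ edges. By maximality,
$e_H(X,Y)\ge e_F(X,Y)/2$. \qedbox

\textbf{Proof of Lemma~\ref{lem:key}.} Take the partition of
Lemma~\ref{lem:partition}. A bipartite graph on $m$ vertices has
average degree at most $m/2$. So if every $G[V_i]$ were bipartite,
every part would have more than $2(\delta-p)n$ vertices, giving
$\chi(G)\le2t<1/(\delta-p)$. Therefore some $G[V_i]$ is not bipartite.
Take a maximum cut of it. One side, which we call $A$, spans an edge.
The graph $H$ is $(p/2)$-cut-dense by Lemma~\ref{lem:cut}, and
$|V_i|$ exceeds the average degree of $G[V_i]$, so
$|V_i|>(\delta-p)n$. \qedbox

The last lemma is used only for Theorem~\ref{thm:vertex}. It is a
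standard robust form of breadth-first search.

\begin{lemma}\label{lem:layers}
Let $0<q\le1$, let $H$ be a $q$-cut-dense graph on $m\ge2$ vertices,
and let $u\in V(H)$. Define
\[
S_1=N_H(u),\qquad
S_{j+1}=S_j\cup\{x\in V(H): d_H(x,S_j)\ge q^2m/4\}.
\]
Then $S_\ell=V(H)$ for $\ell=\lceil16/q^3\rceil+1$.
\end{lemma}

\textbf{Proof.} Cutting off a single vertex shows that
$\delta(H)\ge q(m-1)\ge qm/2$. In particular $|S_j|\ge qm/2$ for all
$j$. Suppose that $S_{j+1}\ne V(H)$, and put $R=V(H)\setminus S_j$. A
vertex outside $S_{j+1}$ has fewer than $q^2m/4\le qm/4$ neighbors in
$S_j$, so $|R|\ge qm/4$. Counting the edges between $S_j$ and $R$ gives
\[
\frac{q^2m}{2}\,|R|\le e_H(S_j,R)\le
\frac{q^2m}{4}\,|R|+m\,|S_{j+1}\setminus S_j|.
\]
Hence $|S_{j+1}\setminus S_j|\ge q^2|R|/4\ge q^3m/16$. If
$S_\ell\ne V(H)$, this holds for $j=1,\dots,\ell-1$, which forces
$|S_\ell|\ge m$, a contradiction. \qedbox

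\section{Proof of Theorem~\ref{thm:edge}}\label{sec:edge}

Growing one tree greedily in an expander is a known strategy in the
component game; see Hod and Naor~\cite{HN}. Maker will grow two trees at
the same pace until they meet.

\medskip
\textbf{Proof.} Let $H=(A\cup B,E_G(A,B))$ be given by
Lemma~\ref{lem:key}, and put $m=|V(H)|>(\delta-p)n$. Maker plays in two
stages.

\medskip
\textbf{Stage I:} Maker opens with an edge $uv$ inside $A$. He regards
$u$ and $v$ as two one-vertex trees in $H$.

\medskip
\textbf{Stage II:} In each later move, Maker picks the tree with fewer
vertices (either one, in case of a tie) and claims a free edge of $H$
with exactly one end in it. If the other end lies in the other tree, he
stops. Otherwise he adds the edge to the tree he picked.

\medskip
If Maker stops, he owns a path from $u$ to $v$ in $H$. This path has
even length because $u,v\in A$, so together with $uv$ it forms an odd
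cycle. As the trees cannot grow forever, it remains only to check that
the free edge required in Stage~II always exists.

Before each move of Stage~II, the two trees are vertex-disjoint and
their orders differ by at most one. Let $S$ be the vertex set of the
tree that Maker picks, and put $s=|S|\le m/2$. Maker has so far made at
most $1+(s-1)+s=2s$ moves, so Breaker owns at most $2bs$ edges. On the
other hand,
\[
e_H(S,V(H)\setminus S)\ge\frac p2\cdot s\cdot\frac m2
>\frac{p(\delta-p)n}{4}\,s\ge2bs .
\]
Maker owns none of these edges, since all of his edges in $H$ lie
within the two trees. Hence one of them is free. \qedbox

\textbf{Remark.} The condition $\chi(G)\ge1/\delta$ does not suffice,
even against a constant bias. Let $\delta=1/(2t)$ for an integer
$t\ge1$, and let $n$ be a multiple of $2t$. Take $t$ disjoint copies of
$K_{\delta n,\delta n}$, select one edge from each, and add all missing
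edges among the $2t$ ends of the selected edges. The resulting graph has
$\delta(G)\ge\delta n$ and $\chi(G)\ge2t=1/\delta$. If
$b\ge\binom{2t}{2}$, then Breaker can take all free added edges in his
first turn. Maker gets at most one added edge. It joins two different
copies, so it lies on none of his cycles, and his graph stays bipartite.

\section{Proof of Theorem~\ref{thm:vertex}}\label{sec:vertex}

\textbf{Proof.} Apply Lemma~\ref{lem:partition} with $p$ as
in~\eqref{eq:p}. Every part has more than
$(\delta-p)n=n/(\lfloor1/\delta\rfloor+1)$ vertices, so $t\le1/\delta$.
Since $\chi(G)\le\sum_i\chi(G[V_i])$, some part satisfies
$\chi(G[V_i])>2(b+1)$. Take a maximum cut $V_i=A\cup B$ of $G[V_i]$. One
side, say $A$, has $\chi(G[A])>b+1$, and so some $u\in A$ has at least
$b+1$ neighbors in $A$.

Put $q=p/2$ and $m=|V_i|$. By Lemma~\ref{lem:cut}, the graph
$H=(A\cup B,E_G(A,B))$ is $q$-cut-dense. Let
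$S_1\subseteq\dots\subseteq S_\ell=V(H)$ be the sets of
Lemma~\ref{lem:layers} for $H$ and $u$. The \emph{rank} of a vertex is
the least $j$ such that it belongs to $S_j$. Both $q$ and $\ell$ depend
only on $\delta$, and $m>(\delta-p)n$. Thus for large $n$ we have
\begin{equation}\label{eq:room}
q^2m/4>(b+1)\ell .
\end{equation}
Again there are two stages, the first of which is taken
from~\cite{FGK}.

\medskip
\textbf{Stage I:} Maker claims $u$. After Breaker's reply some neighbor
$v\in A$ of $u$ is still free, and Maker claims it.

\medskip
\textbf{Stage II:} Set $x_0=v$. As long as his latest vertex $x_r$ has
rank greater than $1$, Maker claims a free vertex
$x_{r+1}\in N_H(x_r)$ of smaller rank.

\medskip
The ranks decrease, so Stage~II has at most $\ell-1$ moves. Before any
of these moves, at most $(b+1)\ell$ vertices have been claimed by the
two players together. A vertex of rank greater than $1$ has at least
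$q^2m/4$ neighbors of smaller rank in $H$, so by~\eqref{eq:room} one of
them is free.

Maker therefore reaches a vertex $x_k\in S_1=N_H(u)$ with
$k\le\ell-1$. Now $x_0x_1\dots x_ku$ is a path in $H$ with both ends in
$A$, so its length is even. Together with the edge $uv$, it forms an
odd cycle of length at most $\ell+1$ on Maker's vertices. \qedbox

\end{document}
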